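# Zero-reachability in probabilistic multi-counter automata: the critical case and the complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Brázdil, Kiefer, Kučera, Novotný and Katoen showed that almost-sure zero-reachability in probabilistic multi-counter automata can be decidable for only two stopping criteria. They solved the harder criterion under a non-criticality assumption and gave no upper complexity bound for it. We remove the assumption and prove that the problem is Ackermann-complete. We show that the zero-reachability probability can nevertheless be approximated in polynomial space, for both criteria and any number of counters. Finally, comparing the probability exactly with a rational number is undecidable already for two counters.

## 1. Introduction

A *probabilistic multi-counter automaton* (pMC) $\mathcal A$ has a finite set $Q$ of states, $d$ nonnegative counters, and rules $(p,\alpha,c,q)$ with $\alpha\in\{-1,0,1\}^d$ and $c\subseteq\{1,\dots,d\}$. A rule is enabled in state $p$ if $c$ is exactly the set of empty counters and adding $\alpha$ makes no counter negative. Enabled rules are chosen with probability proportional to positive integer weights. If no rule is enabled, the automaton idles. The weights and the initial counter vector $v$ are written in binary.

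There are two stopping criteria:

- $\mathcal Z_{all}$: stop when some counter is zero.
- $\mathcal Z_{-d}$: stop when one of the counters $1,\dots,d-1$ is zero. Counter $d$ may be tested freely.

Let $\zeta$ be the time at which the run stops. The *qualitative problem* asks whether $P(\zeta<\infty)=1$.

### Previous results

Brázdil et al. [1] proved the following.

- Up to renaming counters, every other criterion given by sets of simultaneously empty counters makes the qualitative problem undecidable and approximation impossible.
- For $\mathcal Z_{all}$, the qualitative problem is decidable. The probability can be approximated within $\varepsilon$ in time $(2^{\mathrm{poly}(|\mathcal A|)}\log(1/\varepsilon))^{O(d\cdot d!)}$.
- For $\mathcal Z_{-d}$, both problems are solvable **if counter $d$ is not critical**, meaning that its expected return times to zero are finite in the recurrent classes. The qualitative problem is Square-Root-Sum-hard. No upper bound is given for either problem.

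The critical case is left open in [1], and I know of no later solution. Guttenberg, Czerwiński and Lasota [2] have since proved an Ackermannian bound for the nonprobabilistic reachability problem on which the non-critical algorithm rests. Approximation methods based on decisiveness, such as [3], do not apply here: even a biased random walk is not decisive with respect to zero.

### New results

**Theorem 1.** The following hold for arbitrary pMCs, critical or not.

**(a)** The qualitative problem for $\mathcal Z_{-d}$ is decidable and Ackermann-complete. It is primitive recursive for each fixed $d$, and in PSPACE for $d=2$.

**(b)** For both criteria, $P(\zeta<\infty)$ can be approximated within $\varepsilon\le 1/2$ in space polynomial in $|\mathcal A|$, the bit length of $v$, and $\log(1/\varepsilon)$. The dimension is part of the input. For $\mathcal Z_{all}$, it can also be approximated in time $(2^{\mathrm{poly}(|\mathcal A|)}\log(1/\varepsilon))^{O(d)}$, after reading $v$.

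**(c)** For both criteria and $d=2$, it is undecidable whether $P(\zeta<\infty)\ge 7/8$.

In the critical case, expected gains do not determine survival. Suppose the free counter $y$ performs a symmetric walk while positive, and the stopping counter $x$ makes the opposite moves. At $y=0$, increment $y$ and leave $x$ unchanged. Then $x$ gains exactly $1$ between consecutive zeros of $y$. Nevertheless, $x$ almost surely hits zero from every initial value.

The main technical result, Theorem 7, classifies all such behaviours. It also bounds the probability of a late first zero, with no dependence on how small the mean gain per cycle is. This uniformity gives the polynomial space bound.

From [1] I take the separation of runs according to whether counter $d$ returns to zero infinitely often, and the use of vector addition systems with one zero test. The martingale arguments of Section 3 follow Brázdil, Kiefer and Kučera [4].

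### External results used

Besides textbook probability, the proofs use these results. VASS stands for vector addition system with states.

- **(E1)** Reachability in VASS with one zero-testable counter is decidable in Ackermannian time, and is primitive recursive in fixed dimension [2]. In dimension two, with binary numbers, it is in PSPACE [5].
- **(E2)** VASS reachability is Ackermann-hard [6, 7].
- **(E3)** The existential theory of the reals is in PSPACE [8].
- **(E4)** The Parikh image of a context-free grammar is defined by an existential Presburger formula of polynomial size [9]. A satisfiable formula of this kind has a solution of polynomial bit length [10].

## 2. Preliminaries

In [1], every pair $(p,c)$ must have a rule. Our upper bounds do not need this convention. Padding to meet it costs a factor $2^d$, which does not affect our lower bounds.

For $d\ge2$, the criterion $\mathcal Z_{all}$ reduces to $\mathcal Z_{-d}$: when counter $d$ is zero, move to a state that decrements counter 1 forever. For $d=1$, add an idle counter. We therefore work with $\mathcal Z_{-d}$.

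### The one-counter chain

Put $n=|Q|$ and $k=d-1$. Before time $\zeta$, only *positive rules* ($c=\emptyset$) and *zero rules* ($c=\{d\}$) are used. Discard rules that are never enabled and make idling explicit.

These rules define a Markov chain on *positions* $(q_t,y_t)\in Q\times\mathbb N$. The *height* $y_t$ is counter $d$. We regard the other counters as accumulated *rewards* $X^1_t,\dots,X^k_t$, and let them evolve in $\mathbb Z$ forever. Thus
$$\zeta=\inf\{t: X^i_t\le0\text{ for some }i\le k\}.$$
Paths and reachability refer to positions and ignore the rewards, unless stated otherwise. A position is *high* if its height is at least $n$.

### Constants and tails

The letter $M$ denotes a bound $2^{p(|\mathcal A|)}$, where $p$ is an absolute polynomial that may change between occurrences. The letters $c,K>0$ denote constants that may depend arbitrarily on $\mathcal A$. Every path of polynomial length has probability at least $1/M$.

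A random variable $Z\ge0$ is *light* if $P(Z>t)\le Me^{-t/M}$ for all $t>0$. It has *tail $\alpha$* if $P(Z>t)\le Mt^{-\alpha}$ for all $t>0$. If a set can be left from each of its elements by a path of polynomial length, then its exit time is light, by repeated trials.

**Lemma 2.** Let $Z_j\ge0$ be adapted to $(\mathcal G_j)$, and let $J$ be a light stopping time. Suppose that on $\{J\ge j\}$ the law of $Z_j$ given $\mathcal G_{j-1}$ is light, uniformly in $j$ and the past. Then $\sum_{j\le J}Z_j$ is light. The same holds with "tail $\alpha$" in place of "light" for the $Z_j$ and their sum, where $\alpha\in\{1/2,1\}$.

*Proof.* For tail $\alpha$, the probability that the sum exceeds $t$ is at most
$$\sum_jP\bigl(J\ge j,\ Z_j>t/(2j^2)\bigr)\le Mt^{-\alpha}\sum_j(2j^2)^\alpha P(J\ge j)\le Mt^{-\alpha}.$$
In the light case, set $Z_j=0$ for $j>J$ and choose $M$ with $E[e^{Z_j/M}\mid\mathcal G_{j-1}]\le2$. The probability is then at most $P(J>m)+2^me^{-t/M}$. Take $m=\lfloor t/M\rfloor$. ∎

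### Short paths

An *ascent* is a path that avoids height zero and leads from $(p,\ell)$ to $(p,\ell')$, where $1\le\ell<\ell'\le n+1$. An ascent can be repeated arbitrarily often. The next lemma uses the classical hill-cutting argument; see [5].

**Lemma 3.**

(a) If $(p,y)$ reaches $(q,y')$, it does so by a path of length polynomial in $n+y+y'$. The same holds for paths avoiding height zero.

(b) If some closed path at $(p,0)$ has nonzero total in a given reward, then so does one of polynomial length.

(c) A path from height zero to a height above $n$ contains an ascent whose deletion leaves a valid path. Hence, if $(p,0)$ reaches a high position with state $q$, it reaches one with state $q$ and height in $[n,2n)$.

*Proof.* Let $h$ be the larger height of the two endpoints. Suppose the path rises above $h+2n^2$, and fix a peak. For each level from $h+1$ to $h+2n^2+1$, record the states at the last visit before the peak and the first visit after it. Three levels have the same record. This gives two pairs of matching upward and downward segments, which can be deleted separately or together.

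Similarly, three visits to one position give two independently deletable closed segments. So every path of length at least $2n(h+2n^2+1)$ has two independently deletable nonempty pieces. Deletion creates no visit to height zero. This proves (a).

For (b), take a shortest closed path with reward $r\ne0$. If it had two such pieces, with rewards $r_1,r_2$, minimality would give $r-r_1=r-r_2=r-r_1-r_2=0$. This forces $r=0$, a contradiction.

For (c), two of the last visits to the levels $1,\dots,n+1$ have the same state. Delete the segment between them. The rest of the path remains at positive height and is lowered by at most $n$. ∎

## 3. The free counter

The positive rules define a finite Markov chain on $Q$. Call its bottom strongly connected components simply *components*.

Let $u$ be a function on the rules of a component $C$, with stationary mean $\bar u$. Solving the Poisson equation gives a function $f$ on $C$ such that, along the successive rules $e_0,e_1,\dots$,
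$$\sum_{j<t}u(e_j)=\bar u\,t+N_t+f(q_0)-f(q_t),\tag{1}$$
where $N$ is a martingale with $N_0=0$. If $u$ is rational of polynomial size, then $\bar u$ and $f$ are computable in polynomial time by linear algebra. In that case $f$ and the increments of $N$ are bounded by $M$, and either $\bar u=0$ or $|\bar u|\ge1/M$.

Call $u$ a *coboundary* if it sums to zero on every closed walk in $C$. Equivalently, $\bar u=0$ and all increments of $N$ vanish.

Write $\Delta y$ for the height change of a rule. We call $C$

- *up* or *down* if the mean of $\Delta y$ is positive or negative, respectively;
- *flat* if $\Delta y$ is a coboundary;
- *null* otherwise.

**Lemma 4.** Start at $(q,y)$ with $q\in C$ and $y\ge1$. Let $\tau$ be the hitting time of height zero.

(a) If $C$ is down, then $P(\tau>t)\le e^{-t/M}$ for $t\ge My$.

(b) If $C$ is up or flat, then $P(t<\tau<\infty)\le Me^{-t/M}$. If also $y\ge n$, then $P(\tau=\infty)\ge1/M$.

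(c) If $C$ is null, and $N$ is the martingale (1) of a reward, then
$$P(\tau>t)\le My/\sqrt t,\qquad P\bigl(\max_{t\le\tau}|N_t|>r\bigr)\le My/r.$$
If also $y\ge n$, then for $r,t\ge1$,
$$P\bigl(\max_{j\le\tau}y_j\ge r\bigr)\ge\frac1{Mr},\qquad P(\tau>t)\ge\frac1{M\sqrt t}.$$

*Proof.* Apply (1) to $\Delta y$. Azuma's inequality gives (a). Summing it over times after $t$ gives the first bound of (b) for up components.

In a flat component, $y_t+f(q_t)$ is constant until $\tau$, so at most $n$ positions are accessible. As long as height zero is reachable, it is reachable within $n$ steps. The height never changes by more than $n-1$. This proves (b) for flat components.

Now let $C$ be up or null. Normalize $\max_Cf=0$. Until $\tau$, the process $Z_t=y_t+f(q_t)$ is a submartingale, and it is a martingale if $C$ is null. For an integer $r$, let $\rho$ be the exit time of the height from $(0,r)$. It has finite mean, because some closed walk of $C$ changes the height and can be repeated.

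From a high position, with probability at least $1/M$ we reach a state with $f=0$ within $n-1$ steps, at positive height. There $Z\ge1$. If the height is still below $r$, optional stopping and the inequality $Z_\rho\le r\mathbf 1_{\{y_\rho=r\}}$ show that it reaches $r$ before zero with probability at least $1/r$. This proves the first lower bound of (c), and the same bound for up components.

In an up component, descending from height $r$ takes at least $r$ steps. By the first bound of (b), the descent has probability at most $1/2$ once $r\ge M$. This completes (b). In a null component, Kolmogorov's inequality shows that from height at least $M\sqrt t$, zero is avoided for $t$ steps with probability at least $1/2$. This gives the second lower bound of (c).

For the upper bounds of (c), let $r>y$. Optional stopping gives $P(y_\rho=r)\le My/r$. The conditional variance of an increment of $Z$ is a function of the state. Its stationary mean is positive because $C$ is not flat, so it is at least $1/M$. Applying (1) to this function gives
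$$E\rho\le M(EZ_\rho^2+1)\le Myr.$$
Therefore $P(\tau>t)\le My/r+Myr/t$, and we take $r=\lceil\sqrt t\rceil$. Also, by Kolmogorov's inequality,
$$P\bigl(\max_{t\le\tau}|N_t|>r\bigr)\le P(y_\rho=r)+M E\rho/r^2\le My/r.$$
For $r\le y$ the claimed bounds are trivial. ∎

A *base* is a recurrent position of height zero.

**Lemma 5.** The bases are computable in polynomial time. From any other position $s$ of height zero, the probability of never returning to $s$ is at least $1/M$.

*Proof.* We claim that $s$ is transient exactly when it can reach either

1. a position of height below $n$ from which $s$ is unreachable, or
2. a high position in an up or flat component.

If either holds, Lemma 3 gives a witnessing path of polynomial length that does not revisit $s$. With Lemma 4(b), this gives the bound $1/M$.

Suppose neither holds. A run that eventually stays high almost surely enters a component. That component must be down or null, so the run almost surely hits zero. Hence heights below $n$ are almost surely visited infinitely often. There are finitely many such positions, and each reachable one can reach $s$. Thus $s$ is recurrent.

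Both conditions can be tested in polynomial time by Lemma 3. ∎

Call a run *settled at time $t$* if it has visited a base by time $t$, or if $q_t$ lies in a component and $y_j>0$ for all $j\ge t$.

**Lemma 6.** A run is unsettled at time $t$ with probability at most $M(1+y_0)/\sqrt t$.

*Proof.* Cut the run into pieces at its visits to height zero. In a piece starting at height $y$, let $\eta\ge1$ be the first time at which the height is zero or the state lies in a component. Then $\eta$ is light, and the height at that time is at most $y+\eta$.

Define the cost of a piece to be its length if it is finite, and $\eta$ otherwise. By Lemma 4, the cost exceeds $t$ with probability at most $M(1+y)/\sqrt t$.

By Lemma 5, the number of pieces starting at transient positions of height zero is light. The run is settled once $t$ reaches the total cost of these pieces and, if $y_0>0$, of the initial piece. Apply Lemma 2. ∎

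## 4. Classification of a reward

Fix a base $s$ and one reward $X$, with increments $\Delta x$. Returns to $s$ cut the run from $s$ into independent, identically distributed *cycles*. For a cycle, define

- $L$, its length;
- $R$, its total reward;
- $D\ge\max(0,-R)$, the largest drop of $X$ below its value at the start of the cycle.

Subscripts number the cycles, and $S_j=R_1+\dots+R_j$. We call the reward

- *doomed* if $\inf_tX_t=-\infty$ almost surely;
- *growing* if $X_t\to+\infty$ almost surely;
- *rigid of depth $\delta$* if $R=0$ almost surely and $\delta=\operatorname{ess\,sup}D$ is finite.

A null component $C$ is *active* if $s$ reaches a high position with state in $C$. Let $b_C$ be the stationary mean of $\Delta x$ in $C$. Call $C$ *aligned* if $\Delta x-\lambda\Delta y$ is a coboundary on $C$ for some $\lambda\ge0$. In that case $b_C=0$. Also $\lambda\le n$, as one sees from a simple closed walk that changes the height. Activity, $b_C$ and alignment are computable in polynomial time.

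**Theorem 7.** Every reward is doomed, growing or rigid, as follows.

1. If some active $C$ has $b_C<0$, it is doomed.
2. If all active $C$ have $b_C\ge0$, and one has $b_C>0$, it is growing.
3. If all active $C$ have $b_C=0$, and one is not aligned, it is doomed.
4. If all active components are aligned (in particular, if there are none), then $|R|$ and $D$ are light. The reward is growing if $ER>0$. It is rigid if $R\equiv0$ and $D$ is bounded. Otherwise it is doomed.

The type and the depth are computable in polynomial space, and the depth is polynomially bounded.

Suppose the reward is not doomed and $X_0=h\ge1$. Then its first zero $\zeta_X$ satisfies, for $T\ge1$,
$$P(T<\zeta_X<\infty)\le Mh\,T^{-1/32}.\tag{2}$$

The proof occupies the rest of this section.

### 4.1. Decomposing a cycle

Cut a cycle into *excursions* at its visits to height zero. In an excursion, let $\sigma\ge1$ be the first time at height zero or at a high position of a null component. In the latter case, call the remainder of the excursion its *long phase*. A long phase stays in one active component.

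Let $B_t$ accumulate $b_C$ for every step before time $t$ that lies in a long phase in a component $C$. Put
$$W=\max_{t\le L}|X_t-X_0-B_t|.$$

**Lemma 8.** $L$ has tail $1/2$, and $W$ has tail $1$. If all active components are aligned, then $|R|$ and $D$ are light.

*Proof.* The number of excursions in a cycle is light, because every reachable position of height zero has a path of polynomial length to $s$.

Next we show that $\sigma$ is light. The time $\eta$ to reach height zero or a component is light, and the height at that time is at most $\eta$. There are then three possibilities.

- In a down component, apply Lemma 4(a).
- In an up or flat component, apply Lemma 4(b). The excursion is almost surely finite because $s$ is recurrent.
- In a null component, the run remains until time $\sigma$ among fewer than $n^2$ positions. Each can reach height zero, so this set can be left within $n^2$ steps.

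A long phase starts at height at most $\sigma$, and $E\sigma\le M$. By Lemma 4(c), the length of an excursion has tail $1/2$. By (1), its contribution to $W$ is at most $\sigma+\max|N_t|+M$, with the maximum taken over the long phase. This has tail $1$, again by Lemma 4(c).

In an aligned long phase, $X_t-X_\sigma$ differs from $\lambda(y_t-y_\sigma)$ by at most $M$. Since $\lambda\ge0$, both the absolute total reward and the largest drop of the excursion are at most $M\sigma$.

All the claims now follow from Lemma 2. ∎

### 4.2. Cases 1 and 3

The next lemma is in the spirit of Erickson's test for random walks with undefined mean [11]. It allows any dependence between $R$ and $D$ within a cycle.

**Lemma 9.** Let $0<\alpha\le1$. Suppose that $P(R>t)=O(t^{-\alpha})$ and that $P(D>t)\ge ct^{-\alpha}$ for large $t$. Then the reward is doomed.

*Proof.* Put $U_j=\sum_{i\le j}(R_i^+)^\alpha$, so that $S_j\le U_j^{1/\alpha}$. Each summand exceeds $t$ with probability $O(1/t)$. Truncate the summands at $j^2$ and apply Markov's inequality. For a suitable $K$, the event
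$$A_j=\{U_j\le Kj\log j\}$$
then has probability at least $1/2$ for all large $j$.

The weights $w_j=1/(j\log j)$ have infinite sum. Apply the reverse Fatou lemma to the averages $\sum_{j\le m}w_j\mathbf 1_{A_j}/\sum_{j\le m}w_j$. It shows that $\sum_jw_j\mathbf 1_{A_j}=\infty$ with positive probability.

Given the first $j$ cycles, the event $D_{j+1}>2(Kj\log j)^{1/\alpha}$ has probability at least $cw_j$. Together with $A_j$, it implies
$$S_j-D_{j+1}\le-(Kj\log j)^{1/\alpha}.$$
By Lévy's conditional Borel–Cantelli lemma, $\inf_j(S_j-D_{j+1})=-\infty$ with positive probability. This is a tail event of the cycles, so it has probability one. ∎

In both cases below, fix a path from $s$ to a high position of the offending component $C$ that does not revisit $s$.

**Case 1.** Continue from the end of this path until the time $\tau$ at which the height is zero. The reward changes by at most $b_C\tau+\max|N_t|+M$. By Lemma 4(c),
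$$P(\tau>3t/|b_C|)\ge c/\sqrt t,\qquad P(\max|N|>t)=O(1/t).$$
Hence $P(D>t)\ge c/\sqrt t$ for large $t$. Since $R\le L$, Lemma 9 applies with $\alpha=1/2$.

**Case 3.** Here $B\equiv0$, so $R\le W$. By Lemma 9 with $\alpha=1$, it suffices to show that $P(D>r)\ge c/r$ for large $r$.

By Lemma 4(c), with probability at least $c/r$ the cycle follows the fixed path and then climbs to height $r$ without hitting zero. If $\Delta x-\lambda\Delta y$ is a coboundary for some $\lambda<0$, then $X-X_0=\lambda r+O(1)$ at that moment. This gives the required bound.

Otherwise, no nontrivial linear combination of $\Delta x$ and $\Delta y$ is a coboundary. The stationary covariance matrix of their two martingales is therefore positive definite. Choose $K$ with $P(W>Kr)\le c/(2r)$. Then, with probability at least $c/(2r)$, the cycle reaches a position in $C$ of height $r$ with $X-X_0\le Kr$.

Restart at the first such moment. Run the positive rules for $r^2$ steps, and divide the displacements of $(X,y)$ by $r$. By (1) and the martingale functional central limit theorem [12, Theorem 7.1.4], the rescaled path converges to a nondegenerate planar Brownian motion $(\beta_1,\beta_2)$ on $[0,1]$. This holds for each of the finitely many starting states. The open event
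$$\sup|\beta_2|<1/2,\qquad \beta_1(1)<-K-1$$
has positive probability. So, with probability bounded below for large $r$, the height stays positive while $X$ falls below $X_0-r$. Thus $P(D>r)\ge c/r$.

### 4.3. Case 2

Let $\nu$ be the index of the cycle in which $X$ first reaches zero. For every reward that is not doomed, we shall prove
$$P(m<\nu<\infty)\le Mh\,m^{-1/8}.\tag{3}$$
This implies (2). Indeed, Lemma 8 and a union bound give $P(L_1+\dots+L_m>T)\le Mm^{3/2}T^{-1/2}$, and we take $m=\lceil T^{1/4}\rceil$.

In Case 2, $B_t$ is nondecreasing. Put $G=B_L$. Some active component has $b_C\ge1/M$, and a path of polynomial length reaches one of its high positions. Lemma 4(c) therefore gives $P(G>t)\ge1/(M\sqrt t)$ for $t\ge1$. Consequently,
$$P\Bigl(\sum_{i\le m}G_i\le m^{3/2}\Bigr)\le e^{-m^{1/4}/M}\le Mm^{-1/4}.$$
Since $W$ has tail $1$, we have $E\min(W,m^{3/2})\le M(1+\log m)$. By Markov's inequality,
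$$P\Bigl(\sum_{i\le2m}W_i>m^{3/2}/2\Bigr)\le Mm^{-1/4}.$$
Outside these two events, $X-X_0\ge m^{3/2}/2$ throughout cycles $m+1,\dots,2m$. Summing over $m,2m,4m,\dots$ proves (3). The Borel–Cantelli lemma shows that the reward is growing.

### 4.4. Case 4

By Lemma 8, $|R|$ and $D$ are light. Put $\mu=ER$. If $\mu\le0$ and $R\not\equiv0$, then the random walk $S_j$ has $\liminf S_j=-\infty$ almost surely, so the reward is doomed. Two subcases remain.

**The subcase $\mu>0$.** Almost surely $S_j/j\to\mu$ and $D_j/j\to0$, so the reward is growing. We prove (3) without any lower bound on $\mu$.

First suppose $\mu\ge m^{-2/5}$. If $m<\nu<\infty$, then for some $j\ge m$ either $S_j\le\mu j/2$ or $D_{j+1}\ge\mu j/2$. Use Kolmogorov's inequality on dyadic blocks for the first event, and $ED^2\le M$ for the second. The total probability is at most $M/(\mu^2m)\le Mm^{-1/5}$.

Now suppose $\mu<m^{-2/5}$. Put $r=m^{1/4}$. We may assume $r>h$, since otherwise (3) is trivial. Let $\rho$ be the exit time of $V_j=h+S_j$ from $(0,r)$. It has finite mean.

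By Lemma 3(b), $ER^2\ge P(R\ne0)\ge1/M$. Before time $\rho$, the conditional expected increment of $V_j^2$ is thus $2\mu V_j+ER^2\ge1/M$. By Wald's identity,
$$ER_\rho^4\le E\sum_{j\le\rho}R_j^4\le M E\rho.$$
It follows that
$$E\rho\le M(r^2+ER_\rho^2)\le M\bigl(r^2+\sqrt{E\rho}\bigr).$$
Hence $E\rho\le Mr^2$ and $E|R_\rho|\le M\sqrt r$. Wald's identity also gives
$$h+\mu E\rho=EV_\rho\ge rP(V_\rho\ge r)-E|R_\rho|.$$
If $\nu>m$, then $\rho>m$ or $V_\rho\ge r$. Therefore
$$P(\nu>m)\le Mr^2/m+h/r+M\mu r+M/\sqrt r\le Mh\,m^{-1/8}.$$

**The subcase $R\equiv0$.** Lemma 3(b) lets us recognize this subcase in polynomial time. Every position reachable from $s$ can return to $s$. So all paths from $s$ to a position $w$ have the same reward $\varphi(w)$, and $\operatorname{ess\,sup}D=-\inf\varphi$.

If some ascent starting at a reachable position has negative reward, repeating it gives $\inf\varphi=-\infty$. Then $D$ is unbounded, and the reward is doomed.

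Otherwise, deleting ascents by Lemma 3(c) shows that $\inf\varphi$ is attained at height at most $n$, hence by a path of polynomial length. The reward is rigid, with polynomially bounded depth $\delta$. By Lemma 3(a), testing for a negative ascent and computing $\delta$ take polynomial time.

If $h>\delta$, then $X$ never reaches zero. If $h\le\delta$, it does so in each cycle with probability at least $1/M$. Both alternatives give (3).

### 4.5. Deciding the sign of the mean

It remains to decide whether $\mu>0$ in Case 4. Put $\Phi(z)=Ez^R$. Since $|R|$ is light, $\Phi$ is differentiable near $1$, with $\Phi(1)=1$ and $\Phi'(1)=\mu$. Moreover, $\Phi(z)\ge1+\mu\ln z$ for all $z>0$. Thus
$$\mu>0\iff\Phi(z)<1\text{ for some }z\in(0,1).$$

Give each rule the weight $(\text{its probability})\cdot z^{\Delta x}$. Let $P_j$ and $O_j$ be the weight matrices of the positive rules and the zero rules with $\Delta y=j$. Write $s=(p,0)$, and consider the system
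$$\Gamma=P_{-1}+P_0\Gamma+P_1\Gamma^2,\qquad \Lambda=O_0+O_1\Gamma,\qquad u_q=\Lambda_{qp}+\sum_{q'\ne p}\Lambda_{qq'}u_{q'}$$
over $[0,\infty]$, with $0\cdot\infty=0$.

These equations are the unambiguous decompositions of descents by one level, of excursions, and of first passages to $s$. Their least solution, obtained by iteration from zero, sums the weights of those paths. In particular, it has $u_p=\Phi(z)$.

Hence $\mu>0$ exactly when, for some $z\in(0,1)$, the system has a solution with $u_p<1$. Introduce a variable for $1/z$ and for each sum and product, and encode $\infty$ by $-1$. The condition becomes an existential sentence over the reals of polynomial size. By (E3), this completes the proof of Theorem 7. ∎

## 5. The qualitative problem

### Modes and targets

Theorem 7 also covers runs that stop visiting height zero. For a component $C$, let $\mathcal A_C$ be the one-counter chain that stays at height zero and uses the positive rules of $C$ there. Give it $d$ rewards: the original $k$ rewards and the original $\Delta y$. Every state of $C$ is a base of $\mathcal A_C$. From a state of $C$, the automaton $\mathcal A$ and the chain $\mathcal A_C$ evolve identically as long as counter $d$ is positive.

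A *mode* is either

- a base of $\mathcal A$, with its $k$ rewards, or
- a state of a component $C$, viewed as a base of $\mathcal A_C$, with its $d$ rewards.

There are at most $2n$ modes. A mode is *viable* if none of its rewards is doomed.

**Lemma 10.** There is a computable $\Theta=2^{\mathrm{poly}(|\mathcal A|)}$ such that every viable mode has a closed path of length below $\Theta$ that strictly increases all its growing rewards.

*Proof.* Some such closed path exists, since almost surely all growing rewards tend to infinity and the base is visited infinitely often. The closed paths, read as words of rules, have a context-free grammar of polynomial size, by the decomposition in Section 4.5. The required increases are linear inequalities on the Parikh image. Apply (E4). ∎

For a viable mode, set $\theta_i=\Theta$ if reward $i$ is growing, and $\theta_i=\delta_i+1$ if it is rigid of depth $\delta_i$. The *target* of the mode is the following set of configurations of the pMC:

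- for a base $(p,0)$: the state is $p$, counter $d$ is zero, and counter $i$ is at least $\theta_i$ for all $i\le k$;
- for a component state $q$: the state is $q$, and counter $i$ is at least $\theta_i$ for all $i\le d$.

**Proposition 11.** $P(\zeta=\infty)>0$ if and only if the target of some viable mode can be reached while counters $1,\dots,k$ stay positive.

*Proof.* From a target, repeat the path of Lemma 10. The growing coordinates stay positive and become arbitrarily large. The rigid coordinates stay positive along every path of the mode. Each growing reward has an almost surely finite infimum. So after enough repetitions, all coordinates of the mode stay positive forever with positive probability. For a component mode this includes counter $d$, so these runs of $\mathcal A_C$ are also runs of $\mathcal A$.

Conversely, suppose $P(\zeta=\infty)>0$. Almost every run eventually settles, by Lemma 6. There are countably many times and configurations. The Markov property therefore gives a configuration at some mode, reachable without stopping, from which all coordinates of that mode stay positive with positive probability.

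No reward of that mode is doomed. Each rigid coordinate exceeds its depth, since otherwise it would almost surely hit zero, and it has the same value at every return to the base. The growing coordinates tend to infinity. Hence almost every run on which all these coordinates stay positive visits the target. ∎

### Proof of Theorem 1(a)

*Upper bounds.* Compute the viable modes and their targets in polynomial space, using Theorem 7.

Paths that have not stopped are simulated by a $d$-dimensional VASS with counters $X^1-1,\dots,X^k-1,y$. Precede each zero rule by a zero test of $y$. Precede each positive rule by a decrement and an increment of $y$.

To test for a target, subtract the corresponding lower bounds, test $y$ for zero if required, and then allow all counters to be decremented to zero. This gives at most $2n$ reachability queries of polynomial binary size, in dimension $d$, with one zero-testable counter. All three upper bounds follow from (E1).

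*Lower bound.* By (E2) and the usual normalization, it is Ackermann-hard to decide whether a VASS with updates $\pm e_i$ can go from $(p,\mathbf0)$ to $(p',\mathbf0)$. Build a pMC in which $X^i$ is one plus VASS counter $i$, and $y$ is the sum of the VASS counters. Every transition becomes a positive rule, and every increment also becomes a zero rule.

From every simulation state, at every height, add a rule to a state that decrements $X^1$ forever. From $p'$, add a zero rule to a safe state that idles forever.

Almost every run leaves the simulation. It survives exactly when it enters the safe state without having stopped. Thus $P(\zeta=\infty)>0$ if and only if $(p',\mathbf0)$ is reachable. The Ackermann class is closed under complement, so the qualitative problem is Ackermann-hard. One initial step decrementing $y$ allows the start vector $(1,\dots,1)$ used in [1]. ∎

## 6. Approximation: proof of Theorem 1(b)

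The approximation algorithm does not solve the qualitative problem. It uses only the classification in Theorem 7.

### Reduction to a finite horizon

Let $V=1+\|v\|_\infty$, and let $M$ be large enough for Lemma 6 and for (2) at every mode. Choose $t_0$, and then a power of two $T>t_0$, such that
$$MV/\sqrt{t_0}\le\varepsilon/4,\qquad kM(V+t_0)(T-t_0)^{-1/32}\le\varepsilon/4.$$
Both numbers can be chosen with polynomially many bits.

Assign a mode to a run as follows. If it visits a base by time $t_0$, take the first such base. Otherwise take $q_{t_0}$, provided this state lies in a component. Call the run *condemned* if it has a mode at which one of the rewards $1,\dots,k$ is doomed. Put
$$F=\{\zeta\le T\}\cup\{\text{condemned}\}.$$
This event depends only on the first $T$ steps. We compare it with $\{\zeta<\infty\}$.

- Runs that are unsettled at time $t_0$ have probability at most $\varepsilon/4$.
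- Every settled run has a mode and follows the chain of that mode from the time of assignment. Hence almost every settled, condemned run stops.
- Consider a settled, uncondemned run with $T<\zeta<\infty$. When its mode was assigned, every stopping counter lay in $[1,V+t_0]$. One of them first reaches zero more than $T-t_0$ steps later. By the strong Markov property and (2), these runs have probability at most $\varepsilon/4$.

For a component mode, the last two points use the coupling with $\mathcal A_C$. We bound the probability of the event in $\mathcal A_C$ and do not condition on being settled. Altogether,
$$|P(F)-P(\zeta<\infty)|\le\varepsilon/2.$$

### Computing $P(F)$

Record the time up to $T$, the configuration, the assigned mode, and whether the run has stopped. Make the states at time $T$ absorbing. This gives a finite Markov chain with $S$ states, where $\log S$ is polynomial. Once the modes are classified, each transition probability is computable in polynomial time. The value $P(F)$ is a sum of entries in one row of the $T$-th power of its matrix.

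Compute entries by recursive squaring, recomputing them when needed and rounding down to $b$ bits at each level. In the maximum row-sum norm, an error $e$ becomes at most $2e+S2^{-b}$ after one squaring. The final error is at most $2TS2^{-b}$, which is below $\varepsilon/2$ for a polynomially bounded $b$. The recursion has depth $\log_2T$ and uses polynomial space per level. This proves the space bound.

### The time bound for $\mathcal Z_{all}$

Here only positive rules matter, and the time to enter a component is light. In a component, apply Lemma 4 with each counter in turn as the height. If some counter is down or null, the run almost surely stops. Otherwise, each counter first reaches zero after more than $t$ further steps with probability at most $Me^{-t/M}$, whatever its initial value.

Thus, for $T=\lceil M\log(1/\varepsilon)\rceil$, it suffices to compute the probability of the following event: the run has stopped by time $T$, or $q_T$ lies in a component with a down or null counter. Dynamic programming does this in $T$ rounds over at most $n(2T+1)^d$ configurations, with numbers of $T\cdot\mathrm{poly}(|\mathcal A|)$ bits. This gives the stated time. ∎

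## 7. Exact comparison: proof of Theorem 1(c)

By the reduction in Section 2, it suffices to treat $\mathcal Z_{all}$ with $d=2$. We simulate zero tests by cancellation, using the identity $\mathbf 1_{x=0}=1-\mathbf 1_{x\ge1}$ on $\mathbb N$.

A *walk step* chooses one of the two counters uniformly. It increments that counter with probability $2/3$ and decrements it with probability $1/3$. Write $i^+$ and $i^-$ for the outcomes on counter $i$. Under walk steps, the survival probability from $x=(x_1,x_2)$ is
$$H(x)=(1-2^{-x_1})(1-2^{-x_2}).$$
This function is harmonic for the walk and vanishes on the axes.

Take a deterministic two-counter Minsky machine started at $(0,0)$. Its instructions are increments, halt, and tests of the form "if counter $i$ is zero, jump; otherwise decrement it and jump". Halting is undecidable.

The pMC starts at $(1,1)$. Its state stores the current instruction and a sign, initially $+1$. To simulate an instruction, it first *predicts* a word. For an increment of counter $i$, the word is $i^+$. For a test of counter $i$, it chooses uniformly among three words:

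| Word | Branch taken | Sign |
|---|---|---|
| $i^-$ | nonzero | unchanged |
| $i^+i^-$ | zero | unchanged |
| $i^-i^+$ | zero | flipped |

It then makes one walk step for each letter. If the outcomes match the prediction, it proceeds to the next instruction. Otherwise the simulation ends with verdict $\xi=0$. On reaching halt, the simulation ends with $\xi$ equal to the current sign.

Each prediction fails with probability at least $2/3$, so the simulation ends at an almost surely finite time $\kappa$. Then, with probability $(1+\xi)/2$, the pMC makes walk steps forever. Otherwise it decrements counter 1 forever.

Let $X_t$ now denote the pair of counters. Up to time $\kappa$, the process $H(X_{t\wedge\zeta})$ is a bounded martingale with initial value $1/4$. Therefore
$$P(\zeta=\infty)=E\Bigl[\mathbf 1_{\zeta>\kappa}\,H(X_\kappa)\,\frac{1+\xi}2\Bigr]=\frac18+\frac12E\bigl[\mathbf 1_{\zeta>\kappa}\,H(X_\kappa)\,\xi\bigr].\tag{4}$$

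The last expectation is an absolutely convergent sum over the simulations that reach halt without stopping. Call such a simulation *dishonest* if it takes a zero branch while the tested pMC counter is at least $2$. At the first such test, exchange $i^+i^-$ and $i^-i^+$. This is an involution on dishonest simulations. It preserves the probability, the positivity of the counters and their final values, and it reverses $\xi$. Hence dishonest simulations contribute zero to (4).

In an honest simulation, a zero branch is taken only at value $1$. It must use $i^+i^-$, because the other word stops the run. A nonzero branch survives only from a value of at least $2$. So an honest simulation is the unique true computation of the machine, and its sign is $+1$.

The last expectation in (4) is therefore positive if the machine halts, and zero otherwise. Thus $P(\zeta<\infty)<7/8$ if the machine halts, and $P(\zeta<\infty)=7/8$ if it does not. ∎

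The construction for $\mathcal Z_{all}$ uses no zero tests. The undecidability therefore holds already for two-dimensional probabilistic VASS.

## References

1. T. Brázdil, S. Kiefer, A. Kučera, P. Novotný, J.-P. Katoen. Zero-reachability in probabilistic multi-counter automata. CSL-LICS 2014. arXiv:1401.6840.
2. R. Guttenberg, W. Czerwiński, S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. LICS 2025. arXiv:2502.07660.
3. R. Faure, A. Finkel, L. Ye. Quantitative reachability properties beyond decisiveness. arXiv:2610.35308, 2026.
4. T. Brázdil, S. Kiefer, A. Kučera. Efficient analysis of probabilistic programs with an unbounded counter. J. ACM 61(6), 2014. arXiv:1102.2529.
5. J. Leroux, G. Sutre. Reachability in two-dimensional vector addition systems with states: one test is for free. CONCUR 2020. arXiv:2007.09096.
6. W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021. arXiv:2104.13866.
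7. J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
8. J. Canny. Some algebraic and geometric computations in PSPACE. STOC 1988.
9. K. N. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. CADE 2005.
10. C. H. Papadimitriou. On the complexity of integer programming. J. ACM 28(4), 1981.
11. K. B. Erickson. The strong law of large numbers when the mean is undefined. Trans. Amer. Math. Soc. 185, 1973.
12. S. N. Ethier, T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
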